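\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,color,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\tdef}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Tate}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\title{A rationality theorem for decorated maps on all surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 1991, Bender and Canfield proved that the generating functions of maps of all genera are rational functions of a single algebraic series. Similar results have since been found, model by model, for bipartite maps and for several kinds of decorated maps. We prove such a theorem for every model of maps with local decorations that satisfies a finiteness condition on its noncommutative Jacobian algebra. It holds for any number of boundaries with arbitrary decorations, on orientable and non-orientable surfaces. The denominators are powers of one polynomial, and the degrees grow linearly with the genus.
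\end{abstract}

\section{Introduction}

Since the work of Tutte \cite{tutte}, many families of planar maps have been found to have algebraic generating functions. Bipartite planar maps are a typical case, and Fang's bijection \cite{fang} shows that their series by black vertices, white vertices and faces also counts Chapoton's new Tamari intervals. Fang points to the refinement by face degrees, for which a stronger property is known: after one change of variables, the series of rooted bipartite maps become rational in every genus \cite{chapuy-fang}. The prototype of such results is the theorem of Bender and Canfield \cite{bender-canfield}, by which the series of rooted maps of any genus is a rational function of $\sqrt{1-12t}$. Arqu\`es and Giorgetti \cite{arques-giorgetti} gave a version for non-orientable surfaces.

It is natural to ask which families behave in this way once maps carry decorations, such as colors, spins or heights. In the plane, algebraicity holds for the Ising model \cite{boulatov-kazakov,bms} and for the Potts model with special numbers of states \cite{bernardi-bm}, but it fails for Eulerian orientations \cite{bm-ep}. The general theorem of Bousquet-M\'elou and Jehanne \cite{bmj} needs an equation with one catalytic variable. Finding one is the hard step, because deleting the root edge of a decorated map forces us to remember the whole word read along the boundary. In higher genus, topological recursion treats the two-matrix model, chains of matrices, and loop and height models \cite{eynard,eynard-pf,beo}. It starts from a spectral curve found separately for each model, and mixed boundary conditions need further work, even in the plane \cite{bce,bel}.

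We give here one condition that implies both algebraicity and rationality on all surfaces. The local weights of a model define a list of noncommutative polynomials. Roughly, the model is \emph{of finite type} if every long word can be shortened modulo these polynomials, a condition that involves no enumeration. We write $\br{w_1,\ldots,w_n}_g$ for the series of decorated maps of genus $g$ whose boundaries read the words $w_1,\ldots,w_n$, with $t$ marking vertices. Precise definitions are in the next section.

\begin{thm} \label{thm:main}
Consider a model of finite type over a field $k$ of characteristic $0$. There are a series $T \in k[[t]]$ algebraic over $k(t)$, a non-zero polynomial $H \in k[t]$ and a constant $D$ with the following property. For all $g \geq 0$, all $n\geq 1$ and all non-empty words $w_1,\ldots,w_n$ of total length $\ell$, we have
\[
  \br{w_1,\ldots,w_n}_g = \frac{P(t,T)}{H(t)^{2g+\ell}}
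\]
for some polynomial $P$ over $k$ of degree at most $D(2g+\ell)$. If the model is reversible, then $T,H,D$ can be chosen so that this also holds for the series $\br{w_1,\ldots,w_n}^*_g$, $g \in \frac12\mathbb{N}$, of maps on non-oriented surfaces.
\end{thm}

In particular, over $\mathbb{C}$, the singularities of all these series lie in one finite set, and their orders grow at most linearly with the genus. Models of finite type include bipartite maps with bounded face degrees, chains of matrices, some closed three-matrix models, and height models on Dynkin diagrams. From the last family we obtain the analogue of the Bender--Canfield theorem, on all surfaces, for every spin system with three states (Corollary~\ref{coro:three}).

As in \cite{bender-canfield,bmj}, we determine unknown series by the absence of poles at the zeros of a kernel. In our generality we can neither locate nor count these zeros. We show instead that they always give enough conditions, by an argument on traces of a finite-dimensional algebra. The idea that the classical equations of a multi-matrix model govern its solvability comes from physics, notably from Ferrari \cite{ferrari}, who tested it on planar examples.

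Section~\ref{sec:prelim} defines the models. Section~\ref{sec:planar} treats planar maps with one boundary, and Section~\ref{sec:higher} treats all other cases. Section~\ref{sec:final} completes the proof and gives examples.

\section{Preliminaries} \label{sec:prelim}

Let $Q$ be a finite directed graph, possibly with loops and multiple arrows. Its vertices are called \tdef{colors}, its arrows \tdef{letters}, and its paths \tdef{words}. The empty word at the color $i$ is $e_i$. Words form a basis of the path algebra $kQ$, where the product is concatenation from left to right, or $0$ if the ends do not match. A \tdef{model} consists of $Q$ and the following weights in $k$:
\begin{itemize}
\item a weight $u_i$ for each color $i$;
\item an invertible symmetric matrix $(G_{xy})$ indexed by letters, with $G_{xy}=0$ unless $xy$ is a closed word;
\item a function $v$ on words, invariant under rotation and supported on finitely many closed words, all of length at least $3$.
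\end{itemize}

Consider a connected map on a closed oriented surface, and direct each side of each edge so that its face is on its left. A \tdef{decoration} gives a color to each vertex, and to each side a letter going from the color of its origin to the color of its end. We distinguish $n \geq 1$ labeled faces, the \tdef{boundaries}, and mark a corner in each. The \tdef{weight} of the decorated map is a product of factors $tu_i$ for each vertex of color $i$, $G_{xy}$ for each edge with sides $x,y$, and $v(w)$ for each non-boundary face reading $w$.

The \tdef{bracket} $\br{w_1,\ldots,w_n}_g$ is the total weight of decorated maps of genus $g$ whose boundaries read $w_1,\ldots,w_n$ from their marked corners. The one-vertex map gives $\br{e_i}_0=tu_i$. Any other bracket with an empty or non-closed word is zero. We extend brackets multilinearly to $kQ$. They are symmetric, and invariant under rotation of each word. We write $\tau(w)=\br{w}_0$.

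By Euler's formula, a map with total boundary length $\ell$ and $f$ other faces, all of degree at least $3$, has at least $2-2g-n+(\ell+f)/2$ vertices. Hence brackets of words are well-defined elements of $tk[[t]]$, and
\begin{equation} \label{eq:decay}
  \operatorname{ord}_t \br{w_1,\ldots,w_n}_g \geq 2-2g-n+\ell/2 .
\end{equation}

A model is \tdef{reversible} if it has an involution $x \mapsto \bar x$ on letters that reverses their direction, with $G_{\bar x\bar y}=G_{xy}$ and $v(\bar w)=v(w)$, where $\overline{x_1\cdots x_\ell}=\bar x_\ell\cdots\bar x_1$. We can then decorate maps on any closed surface: a side that reads $x$ in one direction reads $\bar x$ in the other. Each boundary now has a marked corner and a direction. For $g\in\frac12\mathbb{N}$, we denote by $\br{w_1,\ldots,w_n}^*_g$ the total weight of such maps with Euler characteristic $2-2g$, orientable or not. Note that $\br{w}_0^*=\tau(w)$.

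To each letter $y$ we attach the element
\[
  r_y=\sum_x (G^{-1})_{yx}\,x-\sum_w v(yw)\,w
\]
of $kQ$. Let $J$ be the two-sided ideal generated by all the $r_y$. The quotient $kQ/J$ is the \tdef{Jacobian algebra} of the model. The $r_y$ appear in Tutte's equation, known for matrix models as the Schwinger--Dyson equation (see \cite{eynard,gms}).

\begin{lem} \label{lem:tutte}
For a letter $y$, a word $w$ and a list of words $\bw=(w_2,\ldots,w_n)$, we have
\begin{align*}
  \br{r_yw,\bw}_g={}&\sum_{w=byc}\Big(\br{b,c,\bw}_{g-1}+\sum_{\substack{g'+g''=g\\ \bw'\sqcup\bw''=\bw}}\br{b,\bw'}_{g'}\br{c,\bw''}_{g''}\Big)\\
  &+\sum_{j=2}^n\sum_{w_j=byc}\br{cbw,\bw\setminus w_j}_g .
\end{align*}
For a reversible model, the starred brackets satisfy the same equation with the extra terms
\[
  \sum_{w=b\bar yc}\br{b\bar c,\bw}^*_{g-1/2}+\sum_{j=2}^n\sum_{\bar w_j=byc}\br{cbw,\bw\setminus w_j}^*_g .
\]
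\end{lem}
\begin{proof}
Take a map counted by $\br{xw,\bw}_g$ and delete the edge carrying the first side $x$. Let $y$ be the letter on its other side, so that the edge has weight $G_{xy}$. If this side lies on a non-boundary face reading $yw'$, we get a boundary $w'w$ and a factor $v(yw')$. If it lies on the boundary $w_j=byc$, the two boundaries merge into $cbw$. If it lies on the first boundary, with $w=byc$, this boundary splits into $b$ and $c$, and either the genus drops by $1$ or the map falls into two components.

On a non-oriented surface, the second side may also be traversed in the same direction as the first one. On the first boundary, the deletion then removes a crosscap and leaves the boundary $b\bar c$. On another boundary, we reverse that boundary before merging. All these operations are invertible. We conclude by multiplying by $G^{-1}$.
\end{proof}

A model is \tdef{of finite type} if we can give positive integer \tdef{degrees} to letters, extended additively to words, so that for some $L\geq0$ every word $w$ with $\deg w>L$ can be written as
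\begin{equation} \label{eq:reduce}
  w=\sum_i \alpha_i\, w_i+\sum_j \alpha'_j\, a'_j\,r_{y_j}\,a''_j, \qquad \deg w_i<\deg w,\quad \deg a'_j+\deg a''_j<\deg w,
\end{equation}
with scalars $\alpha_i,\alpha'_j$ and words $w_i,a'_j,a''_j$. Words of degree at most $L$ are called \tdef{short}. They span the Jacobian algebra, which is thus finite-dimensional. Whenever we write $a'r_ya''$, we assume that the ends match.

For example, bipartite maps have two colors and two opposite letters $x,\bar x$, with $G_{x\bar x}=1$. If faces of degree $2j$ have weight $p_j$ for $2\leq j\leq d$, then $r_{\bar x}=x-\sum_j p_j(x\bar x)^{j-1}x$, and symmetrically for $r_x$. When $p_d\neq0$, these shorten every word of length at least $2d-1$, so the model is of finite type.

We also need some $t$-adic analysis. Let $K=k((t))$, with the $t$-adic absolute value, extended to finite extensions. Over such an extension, the \tdef{Tate algebra} $\Tate$ is the ring of series $\sum_m f_mz^m$ with $f_m\to0$. Its elements have a Taylor expansion at each point $\zeta$ of the disc $|\zeta|\leq1$. By the Weierstrass preparation theorem \cite[Chapter~2]{bosch}, a non-zero element of $\Tate$ is a unit times a polynomial with all roots in this disc. Therefore it has finitely many zeros, and a quotient of two elements of $\Tate$ with no pole in the disc is in $\Tate$.

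\begin{lem} \label{lem:derivation}
Let $f\in K[[z]]$ be in $\Tate$ and algebraic over $K(z)$. Let $\delta$ be a derivation of $K$, not necessarily continuous, applied to series coefficient by coefficient. Then $\delta f\in\Tate$.
\end{lem}
\begin{proof}
Let $P\in K[z,Y]$ be irreducible with $P(z,f)=0$, and let $P^\delta$ be obtained by applying $\delta$ to its coefficients. Then $P_Y(z,f)\neq0$ and $\delta f=-P^\delta(z,f)/P_Y(z,f)$. It suffices to show that this quotient has no pole at a point $\zeta$ of the disc.

Extend $\delta$ to $K(\zeta)$, and let $\hat f\in K(\zeta)[[\varepsilon]]$ be the expansion of $f$ at $z=\zeta+\varepsilon$. The derivation $\hat\delta=\delta-(\delta\zeta)\,\partial_\varepsilon$ of $K(\zeta)[[\varepsilon]]$ agrees with $\delta$ on $K$ and kills $\zeta+\varepsilon$. Applying it to $P(\zeta+\varepsilon,\hat f)=0$, we get
\[
  -P^\delta(\zeta+\varepsilon,\hat f)=P_Y(\zeta+\varepsilon,\hat f)\cdot\hat\delta\hat f .
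\]
Since $\hat\delta\hat f$ is a power series in $\varepsilon$, there is no pole at $\zeta$.
\end{proof}

\section{Resolvents and planar maps} \label{sec:planar}

In this section and the next, we fix a model of finite type, and one identity \eqref{eq:reduce} for each word that is not short.

\subsection{From Tutte's equation to a finite system}

We first choose a family of boundary words that detects the whole Jacobian algebra. A \tdef{pencil} is a square matrix $X=\sum_x M^x x$, summed over letters, where each $M^x$ is a matrix over $k$.

\begin{lem} \label{lem:pencil}
There is a pencil $X$ such that, for every $m\geq1$, the ideal $I_m$ generated by $J$ and the entries of $X^m$ contains all letters.
\end{lem}
\begin{proof}
Let $\mathfrak m$ be the ideal spanned by non-empty words. The algebra $kQ/J$ has finitely many simple modules. Let $S$ be one with $\mathfrak mS\neq0$. The image of $kQ$ in $\operatorname{End}_k(S)$ is a simple algebra, so the image of $\mathfrak m$ contains the identity, whose trace is not zero. Hence some non-empty word $w_S=x_1\cdots x_l$ has non-zero trace on $S$, and does not act nilpotently.

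For each such $S$, we take the $l\times l$ matrix with entry $x_i$ in position $(i,i+1 \bmod l)$ and zeros elsewhere. Let $X$ be the direct sum of these matrices, or $X=(0)$ if there is none. As $w_S^m$ is an entry of $X^{lm}$, it is in $I_m$, so $I_mS\neq0$. Thus $\mathfrak m$ kills every simple module of $kQ/I_m$, and its image in this finite-dimensional algebra is nilpotent. On the other hand, $x-\sum_yG_{xy}r_y\in\mathfrak m^2$ for each letter $x$, so this image equals its own square. It is therefore zero.
\end{proof}

We fix such a pencil $X$. The lemma remains true if we add other blocks to $X$, and for a reversible model we add the transpose of $\bar X$. The \tdef{resolvent} is $R=\sum_{m\geq0}z^mX^m$. An \tdef{extended word} is a formal product of words and of entries $R_{ij}$. Its \tdef{order} is the number of factors $R_{ij}$, and its degree is the total degree of the other factors. By \eqref{eq:decay}, every bracket of extended words is in $\Tate$.

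Lemma~\ref{lem:tutte} applies to extended words by linearity. To cut an extended word at a letter $y$, we either cut one of its ordinary factors, or we cut a factor $R_{ij}$. In the latter case, summing over all occurrences of $y$ in $R_{ij}$ gives the pairs of pieces
\begin{equation} \label{eq:cut}
  z\sum_{p,q}M^y_{pq}\;R_{ip}\,e\otimes e'R_{qj},
\end{equation}
where $e,e'$ are the empty words at the two ends of $y$. So the pieces are again extended words. In the reversible case so are their reversals, by our choice of $X$.

For a word $a$, let $W(a)$ be the matrix with entries $\br{aR_{ij}}_0$. Lemma~\ref{lem:tutte} for $w=a''a'$ and $w=a''R_{ij}a'$, together with $R=\Id+zXR$, gives
\begin{align}
  \tau(a'r_ya'')&=\sum_{a''a'=byc}\tau(b)\tau(c), \tag{P1}\label{P1}\\
  W(a'r_ya'')&=\sum_{a''=byc}\tau(b)W(a'c)+\sum_{a'=byc}\tau(c)W(ba'')+zW(a'')M^yW(a'), \tag{P2}\label{P2}\\
  W(a)&=\tau(a)\,\Id+z\sum_xM^xW(ax). \tag{P3}\label{P3}
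\end{align}
For any function on words, we use an arrow to denote the finite vector of all entries of its values on short words, as in $\vec\tau$ and $\vec W$.

\begin{prop} \label{prop:finite}
For every word $w$, we have $\tau(w)\in k[\vec\tau]$, and the entries of $W(w)$ are in $k[z,\vec\tau,\vec W]$. The entries of $\vec W$ are algebraic over $k(z,\vec\tau)$.
\end{prop}
\begin{proof}
All words on the right-hand sides of \eqref{P1} and \eqref{P2} have degree at most $\deg a'+\deg a''$. The first claim thus follows from \eqref{eq:reduce} by induction on $\deg w$. The equations \eqref{P3} for short words $a$ then form a square polynomial system in $\vec W$ over $k[z,\vec\tau]$. Its Jacobian matrix is the identity at $z=0$, hence invertible. This proves the second claim.
\end{proof}

\subsection{From decay to algebraicity}

It remains to control $\vec\tau$. Consider $k$-linear functions $\phi$ and $F$ on $kQ$, with scalar and matrix values respectively. The \tdef{linearized system} is
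\begin{align}
  \phi(ab)&=\phi(ba),\qquad \phi(e_i)=0, \tag{L0}\label{L0}\\
  \phi(a'r_ya'')&=\sum_{a''a'=byc}\big(\tau(b)\phi(c)+\phi(b)\tau(c)\big), \tag{L1}\label{L1}\\
  F(a'r_ya'')&=\sum_{a''=byc}\big(\tau(b)F(a'c)+\phi(b)W(a'c)\big)\notag\\
  &\quad+\sum_{a'=byc}\big(\tau(c)F(ba'')+\phi(c)W(ba'')\big)\notag\\
  &\quad+zW(a'')M^yF(a')+zF(a'')M^yW(a'), \tag{L2}\label{L2}\\
  F(a)&=\phi(a)\,\Id+z\sum_xM^xF(ax). \tag{L3}\label{L3}
\end{align}
If $\phi$ takes values in an extension of $K$ and satisfies \eqref{L0} and \eqref{L1}, then $F(a)=\phi(aR)=\sum_mz^m\phi(aX^m)$ satisfies \eqref{L2} and \eqref{L3}, by the computation that gave \eqref{P2} and \eqref{P3}. The next proposition is the heart of the proof.

\begin{prop} \label{prop:rigid}
Let $\phi$ take values in a finite extension of $K$ and satisfy \eqref{L0} and \eqref{L1}. If the entries of $\phi(aR)$ are in $\Tate$ for all short words $a$, then $\phi=0$.
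\end{prop}
\begin{proof}
We have $|\tau(w)|<1$ for every word $w$. By \eqref{eq:reduce}, \eqref{L1} and induction on the degree, $|\phi(w)|$ is at most the maximum of $|\phi(a)|$ over short words $a$. Suppose that $\phi\neq0$, and rescale it so that this maximum is $1$. Its reduction $\phi_0$ to the residue field is then a non-zero $k$-linear function on $kQ$. By \eqref{L1}, it vanishes on $J$.

By hypothesis, there is some $m\geq1$ with $\phi_0(aX^m)=0$ for all short words $a$. As short words span $kQ/J$, this holds for all $a\in kQ$. Since $\phi_0(ab)=\phi_0(ba)$, the function $\phi_0$ vanishes on the ideal $I_m$, thus on all non-empty words by Lemma~\ref{lem:pencil}. It also vanishes on empty words by \eqref{L0}, a contradiction.
\end{proof}

\begin{prop} \label{prop:planar}
The entries of $\vec\tau$ are algebraic over $k(t)$, and those of $\vec W$ over $k(t,z)$.
\end{prop}
\begin{proof}
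Let $\delta$ be a derivation of $K$ vanishing on $k(t)$, and take $\phi=\delta\circ\tau$. It satisfies \eqref{L0} since $\tau(e_i)=tu_i$, and \eqref{L1} by differentiating \eqref{P1}. The entries of $\phi(aR)=\delta W(a)$ are in $\Tate$ by Proposition~\ref{prop:finite} and Lemma~\ref{lem:derivation}. Hence $\phi=0$ by Proposition~\ref{prop:rigid}. In characteristic $0$, an element of $K$ killed by all derivations over $k(t)$ is algebraic over $k(t)$. The claim on $\vec W$ now follows from Proposition~\ref{prop:finite}.
\end{proof}

\section{Higher surfaces and the linearized system} \label{sec:higher}

We now show that all other brackets satisfy the same linearized system, up to simpler terms. This section applies without change to the starred brackets of a reversible model.

\subsection{From higher surfaces to the linearized system}

Consider a bracket of genus $g$ with $n$ extended words of total order $m$. Its \tdef{degree} is the total degree of these words, and its \tdef{complexity} is
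\[
  \kappa=3(2g-2+n)+2\max(1,m).
\]
We call it \tdef{basic} if $(g,n)=(0,1)$ and $m\leq1$, that is, if it is a value of $\tau$ or an entry of a value of $W$. Basic brackets have $\kappa=-1$, and all others have $\kappa\geq1$. We write $\kappa^+=\max(\kappa,0)$. For $\kappa\geq1$, a \tdef{lower term} is a product of one or two brackets whose values of $\kappa^+$ sum to at most $\kappa-1$, multiplied by a scalar in $k$ and possibly by $z$. Its degree is the sum of the degrees of these brackets.

We sort the non-basic brackets into \tdef{families} $(\phi,F)$. In a family, an ordinary word $a$ varies while the rest is fixed. We denote by $d_0$ the degree of the fixed part.
\begin{itemize}
\item \textbf{Case (A)}: $m\leq1$. We fix $(g,n)\neq(0,1)$ and a list $\bw$ of ordinary words. We set $\phi(a)=\br{a,\bw}_g$ and $F(a)_{ij}=\br{aR_{ij},\bw}_g$. Note that $\phi$ does not depend on $z$.
\item \textbf{Case (B)}: $m\geq2$. We put a boundary of positive order first, and set $\phi=0$. If this boundary has order $1$, we set $F(a)_{ij}=\br{aR_{ij},\bw}_g$. Otherwise, we set $F(a)_{ij}=\br{aR_{ip}\,s\,R_{qj},\bw}_g$, with fixed indices $p,q$ and a fixed extended word $s$.
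\end{itemize}
Up to rotating and reordering the boundaries, every non-basic bracket is zero or belongs to a family. All brackets in a family have the same complexity.

\begin{lem} \label{lem:linear}
A family of complexity $\kappa$ satisfies \eqref{L0}. It satisfies \eqref{L1}, \eqref{L2} and \eqref{L3} after adding lower terms to their right-hand sides. These terms have degree at most $d_0+\deg a'+\deg a''$ in \eqref{L1} and \eqref{L2}, and at most $d_0+\deg a$ in \eqref{L3}. In \eqref{L1} they do not depend on $z$.
\end{lem}
\begin{proof}
Equation \eqref{L0} is clear. For \eqref{L3}, we expand the resolvent following $a$ by $R=\Id+zXR$. The term $\Id$ gives $\phi(a)\,\Id$ in Case~(A), and brackets of complexity $\kappa-2$ in Case~(B).

For the other two equations, we replace $a$ by $a'r_ya''$, rotate $r_y$ to the front and apply Lemma~\ref{lem:tutte}. Cutting does not increase the total degree, which gives the bound on degrees. In each resulting term, including the non-oriented ones, the sum of $2g-2+n$ over the factors drops by $1$. The sum of $\max(1,m)$ rises by at most $1$. Indeed, cutting an ordinary factor preserves the total order, while cutting a resolvent raises it by $1$ and leaves a resolvent in both pieces, by \eqref{eq:cut}. So the complexities of the factors sum to at most $\kappa-1$. A term is therefore lower, unless it is the product of a basic bracket and a bracket of complexity $\kappa$. We call such a term \emph{principal}.

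In a principal term, the first boundary is cut into two pieces. One piece forms a basic bracket by itself, and the other keeps the genus and the remaining boundaries. In Case~(A), every cut gives two principal terms, according to which piece is basic. These are exactly the terms of \eqref{L1} and \eqref{L2}. No resolvent is involved in \eqref{L1}.

In Case~(B), equation \eqref{L1} is trivial, and the non-basic factor of a principal term must keep total order $m$. If the basic piece has order $0$, the cut is in $a''$ or in $a'$, giving $\tau(b)F(a'c)$ or $\tau(c)F(ba'')$. If it has order $1$, the cut is in the resolvent following $a''$ or in the one preceding $a'$, giving $zW(a'')M^yF(a')$ or $zF(a'')M^yW(a')$. These are the terms of \eqref{L2} with $\phi=0$.
\end{proof}

\subsection{From the linearized system to degree bounds}

Suppose that $(\phi,F)$ satisfies the linearized system with some added terms. By \eqref{eq:reduce}, \eqref{L1} and \eqref{L2}, its values on a word that is not short are computed recursively from its values on words of smaller degree. Unfolding this recursion gives
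\begin{equation} \label{eq:unfold}
  \phi(w)=\lambda_w(\vec\phi)+\eta(w),\qquad F(w)=\rho_w(\vec\phi,\vec F)+E(w).
\end{equation}
Here $\lambda_w$ and $\rho_w$ are linear maps that do not depend on $(\phi,F)$, with coefficients in $k[\vec\tau]$ and $k[z,\vec\tau,\vec W]$ respectively. The pair $(\eta,E)$ vanishes on short words and obeys the same recursion as $(\phi,F)$, added terms included. Inserting \eqref{eq:unfold} into \eqref{L3} for short words $a$, we get
\begin{equation} \label{eq:kernel}
  (\Id-zA)\,\vec F=B\,\vec\phi+\mathbf E .
\end{equation}
The matrices $A$ and $B$ are fixed, with entries in $k[z,\vec\tau,\vec W]\subset\Tate$. The vector $\mathbf E$ collects the sums $z\sum_xM^xE(ax)$ and the added terms of \eqref{L3}. Without added terms, $\eta$, $E$ and $\mathbf E$ vanish.

The \tdef{kernel} is $\Delta=\det(\Id-zA)\in\Tate$, which is not zero since $\Delta(0)=1$. Let $Z$ be the finite set formed by $0$ and the zeros of $\Delta$ in the disc. Let $K'=K(Z)$, and let $\Omega$ be the subfield of elements of $K'$ algebraic over $k(t)$. By Proposition~\ref{prop:planar}, there is a relation $\sum_ip_i(z)\Delta^i=0$ with $p_i\in k(t)[z]$ and $p_0\neq0$. Each zero of $\Delta$ is a root of $p_0$, so $Z\subset\Omega$.

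Let $V\subset\Omega$ be a finite-dimensional $k$-subspace containing $1$. We denote by $V^h$ the span of products of $h$ elements of $V$, with $V^0=k$ and $V^h=0$ for $h<0$. A quotient of elements of $\Tate$ has \tdef{height at most $h$} if, for each $\zeta\in Z$, its Laurent expansion $\sum_jf_j(z-\zeta)^j$ satisfies $f_j\in V^{h+j}$ for all $j$. Bounds on heights are preserved by $k$-linear combinations, and they add under products. A constant has height at most $h$ exactly when it is in $V^h$. If $f$ has height at most $h$, so do its polar coefficients at the points of $Z$.

The next lemma is a form of Eisenstein's theorem, with the classical proof.

\begin{lem} \label{lem:eisenstein}
Let $f$ be a quotient of elements of $\Tate$ that is algebraic over $k(t,z)$. Then its Laurent coefficients at the points of $Z$ are in $\Omega$, and $f$ has finite height if $V$ is large enough.
\end{lem}
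\begin{proof}
We expand $f$ in $\varepsilon=z-\zeta$. After multiplying by a power of $\varepsilon$, we may assume that it is a power series. Let $P\in\Omega[\varepsilon,Y]$ be irreducible with $P(\varepsilon,f)=0$. For a derivation $\delta$ of $K'$ over $\Omega$, we have $P_Y(\varepsilon,f)\,\delta f=0$, hence $\delta f=0$. So the coefficients of $f$ are in $\Omega$.

Let $\nu$ be the order of vanishing of $P_Y(\varepsilon,f)$. We write $f=f^\circ+\varepsilon^{\nu+1}\tilde f$, with $f^\circ$ a polynomial and $\tilde f(0)=0$. Expanding $P$ around $Y=f^\circ$ and dividing by $\varepsilon^{2\nu+1}$ gives an equation $\tilde f=\varepsilon\,\Phi(\varepsilon,\tilde f)$ with $\Phi\in\Omega[\varepsilon,Y]$. If $V$ contains the coefficients of $f^\circ$ and $\Phi$, then the coefficient of $\varepsilon^j$ in $\tilde f$ is in $V^j$ by induction on $j$, and the claim follows.
\end{proof}

For a vector $\vec\phi$ over $K'$, we define $\phi(w)=\lambda_w(\vec\phi)$. We call \tdef{test forms} the following linear forms in $\vec\phi$:
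\begin{itemize}
\item the difference between the two sides of an instance of \eqref{L0} or \eqref{L1};
\item a polar coefficient, at a point of $Z$, of an entry of $(\Id-zA)^{-1}B\vec\phi$.
\end{itemize}
Their coefficients are in $\Omega$, by Proposition~\ref{prop:planar} and Lemma~\ref{lem:eisenstein}.

\begin{lem} \label{lem:test}
There is an invertible square matrix $N$ over $\Omega$ whose rows are test forms.
\end{lem}
\begin{proof}
It suffices to show that a vector $\vec\phi$ killed by all test forms is zero. For such a vector, $\phi$ satisfies \eqref{L0} and \eqref{L1}. With $F(a)=\phi(aR)$, the pair $(\phi,F)$ satisfies the linearized system without added terms. Thus $\vec F=(\Id-zA)^{-1}B\vec\phi$ by \eqref{eq:kernel}. This vector has no pole in the disc, so its entries are in $\Tate$. We conclude by Proposition~\ref{prop:rigid}.
\end{proof}

The same matrices $A$, $B$ and $N$ serve for all surfaces. By Lemma~\ref{lem:eisenstein}, we can fix $V$ and $h_0\geq0$ such that $z$ and all entries of $\vec\tau$, $\vec W$, $(\Id-zA)^{-1}$ and $N^{-1}$ have height at most $h_0$. We set $\beta(d)=h_0(2d+1)$, so that
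\begin{equation} \label{eq:beta}
  h_0+\beta(d_1)+\beta(d_2)\leq\beta(d)\qquad\text{whenever } d_1+d_2<d .
\end{equation}

\begin{prop} \label{prop:height}
There is a constant $C$ such that every bracket of complexity $\kappa$ and degree $d$ has height at most $C\kappa^++\beta(d)$. Moreover, every bracket is in the field $k(t,z,V,\vec W)$.
\end{prop}
\begin{proof}
We use induction on $\kappa$. For basic brackets, the bound holds on short words by the choice of $h_0$. It extends to all words by induction on $d$, using \eqref{eq:reduce}, \eqref{P1}, \eqref{P2} and \eqref{eq:beta}. These brackets are in the given field by Proposition~\ref{prop:finite}.

Now let $(\phi,F)$ be a family of complexity $\kappa\geq1$. By the induction hypothesis and \eqref{eq:beta}, a lower term of degree less than $d$ has height at most $C(\kappa-1)+\beta(d)$. By Lemma~\ref{lem:linear}, the recursion for $\eta(w)$ and $E(w)$ involves only terms of total degree less than $d_0+\deg w$. Each is a lower term, an earlier value of $\eta$ or $E$, or such a value multiplied by a basic bracket and possibly by $z$. By \eqref{eq:beta} and induction on $\deg w$, both $\eta(w)$ and $E(w)$ have height at most
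\[
  C(\kappa-1)+\beta(d_0+\deg w).
\]

We next compute $\vec\phi$. In Case~(B) it is zero. In Case~(A) it is a vector over $K$, on which we evaluate the rows of $N$. By \eqref{eq:unfold} and Lemma~\ref{lem:linear}, a test form of the first kind gives a fixed $k[\vec\tau]$-linear combination of values $\eta(w)$, plus the lower terms of at most one fixed instance of \eqref{L1}. For the second kind, we recall that $\vec F$ has entries in $\Tate$, hence no pole. By \eqref{eq:kernel}, such a test form gives the opposite of a polar coefficient of $(\Id-zA)^{-1}\mathbf E$. This determines $N\vec\phi$, hence $\vec\phi$, and then
\[
  \vec F=(\Id-zA)^{-1}(B\vec\phi+\mathbf E).
\]

These formulas involve only finitely many words $w$, finitely many instances of the equations, and finitely many coefficients of finite height. None of these depends on the family. Therefore $\vec\phi$ and $\vec F$ have height at most $C(\kappa-1)+2h_0d_0+C'$, for some $C'\geq0$ that depends neither on the family nor on $C$. We take $C=C'$. The required bound then holds when $a$ is short. It extends to all $a$ by induction on $\deg a$, using \eqref{eq:reduce}, Lemma~\ref{lem:linear} and \eqref{eq:beta} as above. The entries of $\vec\phi$ are in a power of $V$, so the same formulas show that the whole family is in $k(t,z,V,\vec W)$.
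\end{proof}

\section{Rationality and examples} \label{sec:final}

We can now prove our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A bracket of non-empty ordinary words of total length $\ell$ has complexity $6g-4+3n\leq3(2g+\ell)$ and degree $O(\ell)$. By Proposition~\ref{prop:height}, it is in $U^{2g+\ell}$, where $U$ is a fixed power of $V$. Hence all these brackets, starred or not, are in the finite extension $k(t,V)$ of $k(t)$. The subfield that they generate over $k(t)$ has a primitive element $T$. We can take for $T$ a $k$-linear combination of brackets, so that $T\in k[[t]]$.

Let $q$ be the degree of $T$ over $k(t)$, and complete $1,T,\ldots,T^{q-1}$ to a basis of $k(t,V)$ over $k(t)$. In this basis, the matrices of multiplication by elements of $U$ have a common denominator $H\in k[t]$ and numerators of bounded degree. An element of $U^h$ thus has coordinates with denominator $H^h$ and numerators of degree $O(h)$. For a bracket, only the first $q$ coordinates can be non-zero, which gives the stated form.
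\end{proof}

The proof also allows us to sum over boundary words.

\begin{coro}
In a model of finite type, let $\mathcal L_1,\ldots,\mathcal L_n$ be regular languages of non-empty words. For every $g$, the series $\sum z^{\ell}\br{w_1,\ldots,w_n}_g$, summed over $w_j\in\mathcal L_j$ with $\ell$ the total length, is algebraic over $k(t,z)$. The same holds for the starred brackets of a reversible model.
\end{coro}
\begin{proof}
We add to $X$ the transition matrices of deterministic automata for the $\mathcal L_j$. The series is then a finite sum of brackets of entries of $R$, and we apply Propositions~\ref{prop:planar} and~\ref{prop:height}.
\end{proof}

To check the hypothesis on examples, we call $r=\sum_j\alpha_j\,a'_jr_{y_j}a''_j$ \tdef{admissible} if $\deg a'_j+\deg a''_j<\deg r$ for all $j$. In particular, each $r_y$ is admissible.

\begin{lem} \label{lem:criterion}
Let $\mathcal B$ be the quotient of $kQ$ by the top-degree parts of some admissible elements. If $\mathcal B$ is finite-dimensional, then the model is of finite type. This is the case if $\mathcal B$ has a central homogeneous element $Y$ of positive degree such that $\mathcal B/(Y)$ is finite-dimensional and $Y$ acts as the identity on no non-zero finite-dimensional module.
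\end{lem}
\begin{proof}
The algebra $\mathcal B$ is graded. If it is finite-dimensional, each word of large degree is a homogeneous combination of products $b\,r^{\mathrm{top}}c$ with $r$ admissible. Writing $r^{\mathrm{top}}$ as $r$ plus terms of lower degree gives \eqref{eq:reduce}.

For the second claim, $\mathcal B$ is a finitely generated $k[Y]$-module, by induction on the degree. So $\mathcal B/(Y-1)$ is finite-dimensional, hence zero. Then $1-Y$ is invertible in the graded algebra $\mathcal B$, which forces $Y$ to be nilpotent, and $\mathcal B$ is finite-dimensional.
\end{proof}

We first take one color and letters $x_1,\ldots,x_m$ with $\bar x_i=x_i$. We suppose that $v$ is supported on the words $x_i^j$ with $3\leq j\leq d_i+1$, and that $v(x_i^{d_i+1})\neq0$. By duality, this model counts maps whose vertices carry spins $1,\ldots,m$, with weights on the degree and spin of each vertex, and with interaction $G$ along edges. We write $\Gamma=G^{-1}$.

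\begin{prop}
This model is of finite type in the following two cases:
\begin{enumerate}
\item $\Gamma$ is tridiagonal with all $\Gamma_{i,i+1}\neq0$ (a chain of matrices);
\item $m=3$, $\Gamma_{12}\Gamma_{13}\Gamma_{23}\neq0$, and $1/d_1+1/d_2+1/d_3>1$.
\end{enumerate}
\end{prop}
\begin{proof}
In the first case, we take $\deg x_1=1$ and $\deg x_{i+1}=d_i\deg x_i$. The top parts of the $r_{x_i}$ make $x_{i+1}$ a non-zero multiple of $x_i^{d_i}$, and give $x_m^{d_m}=0$. So $\mathcal B$ is generated by the nilpotent element $x_1$.

In the second case, all letters have degree $1$. The top parts of the $r_{x_i}$ give $x_i^{d_i}=0$. The commutators $[x_i,r_{x_i}]=\sum_j\Gamma_{ij}[x_i,x_j]$ are admissible, and they make $Y=x_1/\Gamma_{23}+x_2/\Gamma_{13}+x_3/\Gamma_{12}$ central. After rescaling, $\mathcal B/(Y)$ is generated by three elements with sum zero and $x_i^{d_i}=0$. This algebra is finite-dimensional when $\sum_i1/d_i>1$, being the corner at the branch vertex of the preprojective algebra of a Dynkin diagram \cite{mov}. Finally, $Y$ is a sum of nilpotent elements, so it has trace $0$ on any finite-dimensional module. Lemma~\ref{lem:criterion} applies.
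\end{proof}

Our next family is a version of the height models of Kostov \cite{kostov}. The colors are the nodes of a Dynkin diagram of type $A$, $D$ or $E$, and each of its edges gives two opposite letters $x,\bar x$. The non-zero entries of $G$ are the $G_{x\bar x}$. All non-boundary faces are quadrangles, and a quadrangle with successive colors $i,j,i',j'$ has weight $\nu_i\mathbf 1_{i=i'}+\nu_j\mathbf 1_{j=j'}$, for some non-zero $\nu_i\in k$.

\begin{prop} \label{prop:dynkin}
If $\sum_in_i/\nu_i\neq0$ for every non-zero vector $(n_i)$ of non-negative integers, then this height model is of finite type. In particular, this holds for all positive real weights.
\end{prop}
\begin{proof}
All letters have degree $1$. Let $\mu_i=\sum x\bar x$, summed over the letters starting at $i$. For a letter $x$ from $i$ to $j$, the top part of $r_{\bar x}$ is $-\nu_i\mu_ix-\nu_jx\mu_j$. We choose signs $\epsilon_i$ that are opposite on adjacent nodes. Then $Y=\sum_i\epsilon_i\nu_i\mu_i$ is central in $\mathcal B$, which is one of the central extensions studied by Etingof and Rains \cite{etingof-rains}. The quotient $\mathcal B/(Y)$ has the relations $\mu_i=0$. It is the preprojective algebra of the diagram, which is finite-dimensional in types $A$, $D$ and $E$.

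On a finite-dimensional module we have $\sum_i\epsilon_i\tr\mu_i=0$, since $\tr(x\bar x)=\tr(\bar xx)$. If $Y$ acts as the identity, then $\epsilon_i\mu_i=e_i/\nu_i$, so $\sum_i\tr(e_i)/\nu_i=0$ and the module is zero. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

For the diagram $A_3$, this model colors the vertices of a general map in two colors, and a specialization gives the series of \cite{fang} by black vertices, white vertices and faces. The diagram $D_4$ allows a third color. Given a symmetric $3\times3$ matrix $(s_{ij})$, weights $u_0,\ldots,u_3$ and a closed connected surface $S$, we define
\[
  Z_S(t)=\sum_{M}t^{|E(M)|}\,u_0^{|F(M)|}\sum_{\sigma:V(M)\to\{1,2,3\}}\ \prod_{p\in V(M)}u_{\sigma(p)}\prod_{pq\in E(M)}s_{\sigma(p)\sigma(q)},
\]
where $M$ runs over rooted maps on $S$, with vertices $V(M)$, edges $E(M)$ and faces $F(M)$.

\begin{coro} \label{coro:three}
For all complex values of the $s_{ij}$ and $u_i$, there is one algebraic series $T$ such that $Z_S\in\mathbb C(t,T)$ for every surface $S$, orientable or not.
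\end{coro}
\begin{proof}
We first treat the weights as indeterminates. We take
\[
  \gamma_1=\sqrt{s_{12}s_{13}/s_{23}},\quad \gamma_2=s_{12}/\gamma_1,\quad \gamma_3=s_{13}/\gamma_1,\quad \nu_0=1,\quad \nu_i=s_{ii}/\gamma_i^2-1 ,
\]
so that $s_{ij}=\gamma_i\gamma_j(1+\nu_i\mathbf 1_{i=j})$. Over $k=\mathbb C(s_{ij},u_i,\gamma_1)$, consider the height model on $D_4$ with center $0$, with letters $x_i$ from $0$ to $i$, and with $G_{x_i\bar x_i}=\gamma_i$. It is reversible, and it is of finite type by Proposition~\ref{prop:dynkin}, as $\nu_1,\nu_2,\nu_3$ are algebraically independent.

We use the classical bijection between maps and bipartite quadrangulations, giving the color $0$ to the faces of $M$, and we open the root edge into a boundary of length $2$. Each corner of $M$ at a vertex of spin $i$ gives a factor $\gamma_i$, and the root gives one more. For $S$ orientable of genus $g$, we thus have
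\[
  t^{2-2g}Z_S=\sum_{i=1}^3\gamma_i^{-1}\br{x_i\bar x_i}_g .
\]
For $S$ non-orientable, we replace each bracket by $\br{x_i\bar x_i}_g^*-\br{x_i\bar x_i}_g$, the second term being $0$ if $g$ is not an integer. By Theorem~\ref{thm:main}, all $Z_S$ are in one extension of $\mathbb C(s_{ij},u_i,t)$, of some finite degree $q$.

Any finite $\mathbb C$-linear combination of the $Z_S$ has coefficients polynomial in the weights, and satisfies a non-zero polynomial equation of degree at most $q$. We specialize the weights one at a time. Before setting a weight $s$ to a value $s^\circ$, we divide the equation by the largest possible power of $s-s^\circ$, so that it stays non-zero. Hence every linear combination of the specialized series has degree at most $q$ over $\mathbb C(t)$. By the primitive element theorem, these series generate an extension of degree at most $q$.
\end{proof}

\begin{rmk}
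Corollary~\ref{coro:three} fails for four spins, already on the sphere, so some hypothesis is needed in Theorem~\ref{thm:main}. This follows from the classical link between the Ashkin--Teller and six-vertex models. Take spins $(\sigma,\omega)\in\{\pm1\}^2$, with weight $1/2$ per vertex. An edge has weight $1$ if $\sigma\neq\sigma'$, and $1+\omega\omega'$ if $\sigma=\sigma'$. For fixed $\sigma$ on a planar map $M$, the sum over $\omega$ counts the even subgraphs made of edges with $\sigma=\sigma'$. These are the interfaces of the $2$-colorings of faces, up to exchanging the colors, such that no edge separates both two vertex colors and two face colors. Reading the vertex colors as $0,2$ and the face colors as $1,3$ modulo $4$, we get the height functions of the Eulerian orientations of the medial map of $M$. The series of quartic planar Eulerian orientations is not D-finite, hence not algebraic \cite{bm-ep}.
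\end{rmk}

We do not claim that finite type is necessary for the conclusion of Theorem~\ref{thm:main}, and we do not know whether a finite-dimensional Jacobian algebra suffices without the degree bounds in \eqref{eq:reduce}. Our proof is also not bijective. For undecorated maps, the series $T$ can be built from series of trees, and one may ask whether every model of finite type has such a description.

\end{document}
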